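\documentclass[11pt, letterpaper]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\such}{{\ | \ }}
\newcommand{\dfn}{\, := \,}
\newcommand{\Real}{\mathbb R}
\newcommand{\Natural}{\mathbb N}
\newcommand{\nin}{n \in \Natural}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\qprob}{\mathbb{Q}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\expecq}{\expec_\qprob}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\lz}{\Lb^0}
\newcommand{\lzp}{\lz_{+}}
\newcommand{\lzpp}{\lz_{++}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
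\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Cmax}{\C^{\mathsf{max}}}
\newcommand{\Cnum}{\C^{\mathsf{num}}}
\newcommand{\Cpol}{\C^{\circ}}
\newcommand{\cconv}{\overline{\mathsf{conv}}}
\newcommand{\ud}{\mathrm d}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\hY}{\widehat{Y}}

\begin{document}

\title[Uniform and norm approximation by num\'eraires]{Uniform and norm approximation by num\'eraires in convex sets of nonnegative random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a convex, max-closed and bounded set of nonnegative random variables with a strictly positive element. Kardaras proved that its maximal elements are limits in probability of num\'eraires. We show that, for every $\epsilon > 0$, every element of the set is almost surely dominated by $1 + \epsilon$ times a num\'eraire. This follows from an order version of the Bishop-Phelps-Bollob\'as theorem, which also controls the supporting measure, and for which we find the exact threshold. We further show that the num\'eraires of every such set are dense in its maximal elements in the norm of $\Lb^1(\qprob)$, for some equivalent probability $\qprob$, if and only if the probability space is separable.
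\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

Let $\C$ be a convex set of nonnegative random variables, thought of as the payoffs that unit capital can buy. A strictly positive $f \in \C$ is a \textsl{num\'eraire} of $\C$ if some probability $\qprob$, equivalent to the reference one, satisfies $\expecq[h/f] \leq 1$ for all $h \in \C$. By Jensen's inequality, such $f$ is log-optimal under $\qprob$. Every num\'eraire is a maximal element of $\C$, but even a strictly positive maximal element can fail to be a num\'eraire \cite{Kar12}. Kardaras \cite[Theorem 3.1]{Kar15} proved that every maximal element is a limit in probability of num\'eraires, provided that $\C$ is max-closed, is bounded in probability and has a strictly positive element. He presented this as a counterpart of the Bishop-Phelps theorem \cite{BP63} in the space $\lz$, which in general is not locally convex.

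Approximation in probability leaves an event on which the num\'eraire may pay much less than the element $g$ that it replaces. (For strictly positive $g$, the num\'eraires $f_n$ of \cite{Kar15} come with the estimate $\prob[f_n < \beta g] \leq \beta^n$ for $\beta \in (0,1)$.) It also gives no control on expectations, or on the measures that support the approximating points. We address these three matters, under the same hypotheses on $\C$.

Theorem \ref{thm: uniform} removes the exceptional event: for every $g \in \C$ and $\epsilon > 0$ there is a num\'eraire $f$ such that
\[
g \leq (1 + \epsilon) f \quad \text{almost surely}.
\]
When $g$ is maximal, these num\'eraires converge to $g$ as $\epsilon \downarrow 0$, so the theorem of Kardaras follows. Theorem \ref{thm: bpb} controls the supporting measure at the same time. Suppose that a price density $Z$ values all of $\C$ at one or less, and values $g$ at more than $1 - \epsilon \eta$. Then $f$ can be chosen with a supporting density $Y$ such that $Z \leq (1 + \eta) Y$ outside an event of arbitrarily small probability. Examples in \S~\ref{subsec: sharp} show that the threshold $1 - \epsilon \eta$ is exact for all values of the parameters, that this last exceptional event cannot be removed, and that $f/g$ cannot be kept bounded above.

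Kardaras also remarks in \cite[\S~3.1]{Kar15} that $\C$ is bounded in $\Lb^1(\qprob)$ for some equivalent $\qprob$, and leaves undecided whether the classical Bishop-Phelps theorem in that space can produce approximating num\'eraires. Theorem \ref{thm: norm} determines when approximation in norm is possible. On a separable probability space, one choice of $\qprob$ serves all maximal elements; this is a short consequence of density in probability. On every nonseparable space there is a set $\C$ for which no $\qprob$ does. Moreover, even on a countable space, it may be impossible to have norm density while the supporting densities belong to the dual of $\Lb^1(\qprob)$ (Example \ref{exa: classical}).

The closest earlier result known to us is \cite[Theorem 3.1]{Kar15} itself. Density of points supported by strictly positive functionals goes back to Arrow, Barankin and Blackwell \cite{ABB53}; see \cite{DDM24} for infinite-dimensional versions under compactness assumptions, and for their limitations. In Banach spaces, simultaneous approximation of a point and a functional is due to Bollob\'as \cite{Bol70}, with the sharp constant in \cite{CKMMR14} and a version for positive elements of Banach lattices in \cite[Proposition 2.3]{AS21}. Phelps \cite{Phe64} treats weak*-continuous functionals on dual spaces. These Bishop-Phelps theorems do not give \emph{strictly} positive functionals, and their two-sided norm estimates are false for num\'eraires (Example \ref{exa: one-sided}). Changes of measure that turn convergence in probability into convergence in mean are studied in \cite{KZ13, Kar14, GLX19}. Nonseparability is also an obstruction in \cite[Example B]{GLX19}, which concerns equality of the two topologies on a convex set.

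\smallskip

Section \ref{sec: pairs} contains three lemmas on polar sets and convex combinations. Uniform approximation is the subject of Section \ref{sec: uniform}, and approximation in norm that of Section \ref{sec: norm}.

\subsection*{Preliminaries}

We use the notation of \cite{Kar15}. Fix a probability space $(\Omega, \F, \prob)$, and give the space $\lz$ of real random variables, modulo null sets, the topology of convergence in probability. Topological terms refer to this topology unless a norm is mentioned, and relations between random variables hold almost surely. The nonnegative and the strictly positive elements form $\lzp$ and $\lzpp$. We write $\qprob \sim \prob$ for a probability equivalent to $\prob$, and $\Natural = \set{1, 2, \ldots}$. The probability space is \textsl{separable} if $\lz$ is.

Let $\C \subseteq \lzp$. Its maximal elements for the almost sure order form $\Cmax$, its num\'eraires form $\Cnum$, and its closed convex hull is $\cconv(\C)$. The set $\C$ is \textsl{bounded} if $\sup_{h \in \C} \prob[h > \ell] \to 0$ as $\ell \to \infty$, and \textsl{max-closed} if it contains every maximal element of its closure. Its \textsl{solid hull} and its \textsl{polar} are
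\[
\Ss \dfn \set{f \in \lzp \such f \leq h \text{ for some } h \in \C}, \qquad \Cpol \dfn \set{Y \in \lzp \such \expec[hY] \leq 1 \text{ for all } h \in \C},
\]
and $\C$ is \textsl{solid} if $\C = \Ss$. The hypothesis of \cite[Theorem 3.1]{Kar15}, and of our results, is
\begin{equation} \label{eq: A} \tag{A}
\C \subseteq \lzp \text{ is convex, max-closed and bounded, and } \C \cap \lzpp \neq \emptyset.
\end{equation}
\textsl{Forward convex combinations} of $(h_n)_{\nin}$ are sequences whose $n$th term is a convex combination of $h_n, h_{n+1}, \ldots$; they inherit almost sure limits. We shall use the following known facts.
\begin{enumerate}
\item[(P1)] Every sequence in a convex and bounded subset of $\lzp$ has forward convex combinations converging almost surely to an element of $\lzp$ \cite[Lemma A1.1]{DS94}.
\item[(P2)] A convex and bounded subset of $\lzp$ is bounded in $\Lb^1(\qprob)$ for some $\qprob \sim \prob$ \cite{BS99}.
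\item[(P3)] A nonempty, convex, closed and solid subset of $\lzp$ equals the polar of its polar \cite{BS99}.
\item[(P4)] Under \eqref{eq: A}, $\Ss$ is convex, closed and bounded \cite[Proposition 1.8]{Kar15}.
\item[(P5)] Let $X$ be a Banach space, and let $\Phi : X \to (-\infty, \infty]$ be convex, lower semi-continuous, bounded below and finite somewhere. For every $\kappa > 0$ there is $u \in X^*$ with $\|u\| \leq \kappa$ such that $\Phi - u$ attains a finite minimum. This is the lemma of Br{\o}ndsted and Rockafellar \cite{BR65}, applied at an approximate minimiser.
\item[(P6)] If $\lz$ is not separable, there is $A \in \F$ with $\prob[A] > 0$ such that the measure algebra of $\prob[\, \cdot \,|\, A]$ is isomorphic to that of fair coin tossing on $\set{0,1}^\Gamma$, for an uncountable set $\Gamma$ \cite{Mah42}.
\end{enumerate}

\section{Polar Sets and Supporting Pairs} \label{sec: pairs}

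It will be convenient to record a num\'eraire together with a density that supports it.

\begin{defn}
A \textsl{supporting pair} of $\C \subseteq \lzp$ is a pair $(f, Y)$ with $f \in \C \cap \lzpp$, $Y \in \Cpol \cap \lzpp$ and $\expec[fY] = 1$.
\end{defn}

The relation $\ud \qprob = f Y \ud \prob$ shows that $f \in \Cnum$ if and only if $(f, Y)$ is a supporting pair for some $Y$. Our first lemma allows the two members of a pair to exchange roles.

\begin{lem} \label{lem: polar}
Assume \eqref{eq: A}. Then:
\begin{enumerate}
\item $\Cpol$ also satisfies \eqref{eq: A}, and its polar is $\Ss$.
\item If $f \in \Ss$, $Y \in \Cpol \cap \lzpp$ and $\expec[fY] = 1$, then $f \in \Cmax$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Cpol$ is convex, and it is closed by Fatou's lemma. For $g_0 \in \C \cap \lzpp$ the set $g_0 \Cpol$ is bounded in $\Lb^1(\prob)$, so $\Cpol$ is bounded. It has a strictly positive element by (P2). Since $\Cpol = \Ss^\circ$, its polar is $\Ss$ by (P3) and (P4).

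For (2), there exists $h \in \C$ with $f \leq h$. Any such $h$ satisfies $\expec[(h - f) Y] \leq 0$, and therefore equals $f$.
\end{proof}

Near a maximal element, a bound from below is enough for convergence. The next lemma is a variant of \cite[Proposition 1.10]{Kar15}.

\begin{lem} \label{lem: stable}
Assume \eqref{eq: A}. Let $g \in \Cmax$, and let $(f_n)_{\nin}$ be a sequence in $\C$ with $(g - f_n)^+ \to 0$. Then $f_n \to g$.
\end{lem}

\begin{proof}
Suppose that $\zeta_n \dfn (f_n - g)^+ \in \Ss$ does not converge to zero. After passing to a subsequence, $\sup_n \expec[\exp(-\zeta_n)] < 1$ and $f_n \wedge g \to g$ almost surely. By (P1), some forward convex combinations of $(\zeta_n)$ converge almost surely to $\zeta \in \lzp$. Convexity and bounded convergence give $\expec[\exp(-\zeta)] < 1$, so $\zeta \neq 0$. The same combinations of $f_n = f_n \wedge g + \zeta_n$ converge to $g + \zeta$, which belongs to $\Ss$ by (P4). This contradicts $g \in \Cmax$.
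\end{proof}

The last lemma is needed only in Section \ref{sec: norm}.

\begin{lem} \label{lem: join}
Let $\K, \Hc \subseteq \lzp$ be nonempty, convex, closed and bounded. Every $f \in \cconv(\K \cup \Hc)$ can be written as $f = s k + (1 - s) h$, with $s \in [0,1]$, $k \in \K$ and $h \in \Hc$.
\end{lem}

\begin{proof}
Write $f$ as the limit of $s_n k_n + (1 - s_n) h_n$, with $k_n \in \K$, $h_n \in \Hc$ and $s_n \to s$ in $[0,1]$. By boundedness, $s k_n + (1 - s) h_n \to f$, almost surely along a subsequence. Two applications of (P1) give forward convex combinations, with common weights, along which both $(k_n)$ and $(h_n)$ converge almost surely. Their limits are the required $k$ and $h$.
\end{proof}

\section{Uniform Approximation by Num\'eraires} \label{sec: uniform}

\subsection{The main result}

We begin with the qualitative statement.

\begin{thm} \label{thm: uniform}
Assume \eqref{eq: A}. For every $g \in \C$ and $\epsilon > 0$, there exists $f \in \Cnum$ such that $g \leq (1 + \epsilon) f$.
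\end{thm}

If $g \in \Cmax$ and $f_n \in \Cnum$ satisfies $g \leq (1 + 1/n) f_n$, then $f_n \to g$ by Lemma \ref{lem: stable}. Thus Theorem \ref{thm: uniform} contains \cite[Theorem 3.1]{Kar15}. It is in turn the case $Z = 0$, $\eta = 2/\epsilon$ of the following result.

\begin{thm} \label{thm: bpb}
Assume \eqref{eq: A}. Let $g \in \C$, $Z \in \Cpol$ and $\epsilon, \eta > 0$ satisfy
\begin{equation} \label{eq: threshold}
\expec[gZ] > 1 - \epsilon \eta.
\end{equation}
Then, for every $\gamma > 0$:
\begin{enumerate}
\item There is a supporting pair $(f, Y)$ of $\C$ with $g \leq (1 + \epsilon) f$ and $\prob[Z > (1 + \eta) Y] < \gamma$.
\item There is a supporting pair $(f, Y)$ of $\C$ with $Z \leq (1 + \eta) Y$ and $\prob[g > (1 + \epsilon) f] < \gamma$.
\end{enumerate}
\end{thm}

\begin{rem}
The order bounds imply estimates in the form familiar from \cite{Bol70}. Put $\delta \dfn 1 - \expec[gZ]$. Using $|x| = x + 2 x^-$, one sees that for small $\gamma$ the pair in (1) satisfies
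\[
\expec \bra{Z |f - g|} \leq \delta + 2 \epsilon, \qquad \expec \bra{g |Y - Z|} \leq \delta + 2 \eta.
\]
Any $\epsilon = \eta > \sqrt{\delta}$ is allowed here. If $\delta = 0$, and $g$ and $Z$ are maximal in $\C$ and $\Cpol$, then Lemma \ref{lem: stable}, applied to both sets, shows that $(g, Z)$ is a limit of supporting pairs.
\end{rem}

A natural attempt at Theorem \ref{thm: uniform} is to maximise the expected logarithm of $h - g/(1 + \epsilon)$ over $h \in \C$. This is a utility maximisation problem with random endowment, and the dual optimisers of such problems are in general only finitely additive \cite{CSW01}. We therefore work on the dual side, in $\Lb^1$, and use (P5) to change the endowment by a uniformly small amount so that a minimiser exists. Perturbing in the predual is the idea behind \cite{Phe64}. The primal element is then recovered through the bipolar theorem, as in \cite{KS99}. A logarithmic term in the dual functional makes the minimiser strictly positive, and a quadratic penalty keeps it above $Z/(1 + \eta)$ with high probability.

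\subsection{Proof of Theorem \ref{thm: bpb}}

By Lemma \ref{lem: polar}, statement (2) follows from statement (1) applied to $\Cpol$. To prove (1), put $\alpha \dfn 1/(1 + \epsilon)$ and $\beta \dfn 1/(1 + \eta)$. Then \eqref{eq: threshold} is equivalent to
\begin{equation} \label{eq: ab}
\alpha + \beta < 1 + \alpha \beta \, \expec[gZ].
\end{equation}
Given $\alpha, \beta \in (0,1)$ satisfying \eqref{eq: ab}, we must find supporting pairs with $f \geq \alpha g$ and with $\prob[Y < \beta Z]$ arbitrarily small.

\subsubsection{Reduction to constant $g$ and $Z$}

Pick $g_0 \in \C \cap \lzpp$ and $Z_0 \in \Cpol \cap \lzpp$. For small $t > 0$, replace $g$, $Z$, $\alpha$, $\beta$ by
\[
(1 - t) g + t g_0, \qquad (1 - t) Z + t Z_0, \qquad \frac{\alpha}{1 - t}, \qquad \frac{\beta}{1 - t}.
\]
The products $\alpha g$ and $\beta Z$ increase, so the conclusion becomes stronger, while \eqref{eq: ab} and $\alpha, \beta < 1$ persist. We may thus assume that $g, Z \in \lzpp$.

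Let $\rho \dfn \expec[gZ] \in (0,1]$, and define $\prob' \sim \prob$ by $\ud \prob' = (gZ/\rho) \ud \prob$. The maps $h \mapsto h' \dfn h/g$ and $Y \mapsto Y' \dfn \rho Y / Z$ are linear homeomorphisms and order isomorphisms of $\lz$, and $\expec_{\prob'}[h' Y'] = \expec[hY]$ for $h, Y \in \lzp$. They therefore preserve \eqref{eq: A}, polars and supporting pairs. They send $g$ to $1$ and $Z$ to $\rho$. Since events of small $\prob'$-probability have small $\prob$-probability, we may assume from now on that $g = 1$ and $Z = \rho$. In particular,
\begin{equation} \label{eq: normal}
1 \in \C, \qquad \rho \, \expec[h] \leq 1 \text{ for all } h \in \C.
\end{equation}

\subsubsection{A perturbed dual problem}

By \eqref{eq: ab}, there are $a \in (\alpha, 1)$, $b \in (\beta, 1)$ and $c > 0$ with
\begin{equation} \label{eq: abc}
a + b + c \leq 1 + \alpha b \rho.
\end{equation}
Fix these constants, and let $N > 0$. For $y > 0$, define
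\[
V(y) \dfn - c \log y + \frac{N}{2} \pare{(b \rho - y)^+}^2, \qquad I(y) \dfn - V'(y) = \frac{c}{y} + N (b \rho - y)^+,
\]
and put $V(0) \dfn \infty$. The function $V$ is convex and decreasing, $V(y) \geq - c y$, and
\begin{equation} \label{eq: I}
0 < y I(y) \leq c + N, \qquad (y - b \rho) I(y) \leq c, \qquad \text{for all } y > 0.
\end{equation}
For $Y \in \lzp$, let $\sigma(Y) \dfn \sup_{h \in \C} \expec[hY] \in [0, \infty]$. This functional is sublinear, and \eqref{eq: normal} gives $\sigma(Y) \geq \expec[Y]$ and $\sigma(1) \leq 1/\rho$. In particular, $\Cpol \subseteq \Lb^1_+$, where $\Lb^1 = \Lb^1(\prob)$. Define
\[
\Phi(Y) \dfn \sigma(Y) + \expec[V(Y)] - \frac{\alpha + a}{2} \, \expec[Y] \quad \text{for } Y \in \Lb^1_+,
\]
and $\Phi \dfn \infty$ on the rest of $\Lb^1$. Then $\Phi$ is convex and $\Phi(1) < \infty$. Fatou's lemma, applied to $hY$ and to $V(Y) + cY$, shows that $\Phi$ is lower semi-continuous in norm. It is bounded below, because $\Phi(Y) \geq \expec[(1 - a) Y - c \log Y]$ on $\Lb^1_+$ and $a < 1$.

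Apply (P5) with $\kappa = (a - \alpha)/2$, identify $u$ with an element of $\Lb^\infty$, and put $x \dfn (\alpha + a)/2 + u$. Then $\alpha \leq x \leq a$, and
\[
J(Y) \dfn \sigma(Y) + \expec[V(Y)] - \expec[xY]
\]
attains a finite minimum over $\Lb^1_+$ at some $\hY$. Finiteness implies that $\hY \in \lzpp$, that $V(\hY) \in \Lb^1$, and that $s \dfn \sigma(\hY) \in (0, \infty)$. Set
\[
f \dfn x + I(\hY), \qquad Y \dfn \hY / s.
\]
Then $f \geq \alpha$ and $Y \in \Cpol \cap \lzpp$.

\subsubsection{First-order conditions}

Let $W \in \Cpol$ and $t > 0$. From $J(\hY + tW) \geq J(\hY)$ and $\sigma(\hY + tW) \leq s + t$ we obtain
\[
\expec[xW] + \expec \bra{\frac{V(\hY) - V(\hY + tW)}{t}} \leq 1.
\]
The quotient is nonnegative, and it increases to $I(\hY) W$ as $t \downarrow 0$. Monotone convergence gives $\expec[fW] \leq 1$. As $W \in \Cpol$ was arbitrary, $f \in \Ss$ by Lemma \ref{lem: polar}(1).

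Next, the function $t \mapsto J(t \hY) = ts + \expec[V(t \hY)] - t \expec[x \hY]$ on $(0, \infty)$ is minimal at $t = 1$. By \eqref{eq: I}, the derivative of $V(t \hY)$ in $t$ is bounded in absolute value by $(c + N)/t$, so we may differentiate under the expectation. This gives
\[
s = \expec[\hY I(\hY)] + \expec[x \hY] = \expec[f \hY].
\]
Hence $\expec[fY] = 1$. By Lemma \ref{lem: polar}(2), $f \in \C$, and $(f, Y)$ is a supporting pair.

\subsubsection{The lower bound on $Y$}

The second inequality in \eqref{eq: I} reads $(\hY - b \rho)(f - x) \leq c$, that is,
\[
f \hY \leq x \hY + b \rho f - b \rho x + c.
\]
Take expectations, using $\alpha \leq x \leq a$, $\expec[\hY] \leq s$ and $\rho \, \expec[f] \leq 1$. With \eqref{eq: abc}, this yields
\[
s \leq a s + b - \alpha b \rho + c \leq a s + 1 - a.
\]
Thus $s \leq 1$, and $Y \geq \hY$. On $\set{Y < \beta \rho}$ we consequently have $f \geq I(\hY) \geq N (b - \beta) \rho$. By Markov's inequality and \eqref{eq: normal},
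\[
\prob[Y < \beta \rho] \leq \frac{1}{N (b - \beta) \rho^2}.
\]
Since $b$ was fixed before $N$, the right-hand side can be made arbitrarily small. This proves Theorem \ref{thm: bpb}, and with it Theorem \ref{thm: uniform}. \qed

\subsection{Sharpness} \label{subsec: sharp}

We first show that the constant $\epsilon$ in Theorem \ref{thm: uniform} cannot be replaced by any strictly positive random variable that is not bounded away from zero, and that there is no matching upper bound on $f$. The set is the one used in \cite{Kar12} and \cite[\S~2.3]{Kar15}.

\begin{exa} \label{exa: one-sided}
Let $\xi \in \lzpp$ have essential infimum zero, and let
\[
\C \dfn \set{1 - p + (p + q) \xi \such 0 \leq q \leq \sqrt{p} \leq 1}.
\]
This set is convex and compact, and it contains $g \dfn 1$. Every other element has $p > 0$, and is smaller than $1 - \xi$ on the non-null event $\set{3 \xi < p}$. In particular, $g \in \Cmax$. If $g$ were a num\'eraire under $\qprob$, then $\expecq[\xi] \leq p/(p + \sqrt{p})$ for all $p \in (0,1]$, which is impossible. Since $1/(1 + \xi) \geq 1 - \xi$, no $f \in \Cnum$ satisfies $g \leq (1 + \xi) f$. If $\xi$ is also unbounded, then $f/g$ is unbounded for every $f \in \Cnum$.
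\end{exa}

In the next two examples, $\Omega$ is countable and every point has positive probability. We describe a dual variable $Y$ by its \textsl{weights} $Y(\omega) \prob[\set{\omega}]$, so that $\expec[hY]$ is an ordinary scalar product. Both examples concern statement (1) of Theorem \ref{thm: bpb}. The sets are closed and solid, so their polars give the corresponding examples for statement (2).

\begin{exa}[The threshold is exact] \label{exa: threshold}
Let $\epsilon, \eta > 0$ and $0 \leq \rho \leq 1 - \epsilon \eta$. With $\alpha = 1/(1 + \epsilon)$ and $\beta = 1/(1 + \eta)$, the last inequality says that $\alpha (1 - \beta \rho) + \beta \geq 1$. On four equally likely points, consider
\[
\C \dfn \set{h \in \Real^4_+ \such h_2 + h_3 \leq 1, \ \ (1 - \beta \rho) h_1 + \beta h_2 + h_3 \leq 1, \ \ h_4 \leq 1},
\]
which satisfies \eqref{eq: A}. Let $g \dfn (1, \rho, 0, 0) \in \C$, and let $Z \in \Cpol$ have weights $(0,1,0,0)$. Then $\expec[gZ] = \rho$.

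Let $(f, Y)$ be a supporting pair with $f \geq \alpha g$. If $f_2 + f_3 = 1$, then
\[
(1 - \beta \rho) f_1 + \beta f_2 + f_3 \geq \alpha (1 - \beta \rho) + \beta + (1 - \beta) f_3 > 1,
\]
which is excluded. As $f$ is strictly positive, only the last two constraints can be active at $f$. By linear programming duality, the weights of $Y$ are $\lambda (1 - \beta \rho, \beta, 1, 0) + \mu (0,0,0,1)$, where $\lambda, \mu \geq 0$ and $\lambda + \mu = \expec[fY] = 1$. Strict positivity of $Y$ gives $\mu > 0$, so its second weight is less than $\beta$. Hence $\prob[Z > (1 + \eta) Y] \geq 1/4$. The conclusion of Theorem \ref{thm: bpb}(1) can therefore fail for every value of $\expec[gZ]$ that \eqref{eq: threshold} excludes.
\end{exa}

\begin{exa}[The exceptional event is needed] \label{exa: event}
We construct $\C$, $g$ and $Z$ with $\expec[gZ] = 1$ such that, whatever $\alpha, \beta > 0$, no supporting pair has both $f \geq \alpha g$ and $Y \geq \beta Z$.

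Let $\Omega$ consist of one point and two copies of $\Natural^2$, and write random variables as $(\theta, x, y)$. Let $\C$ be the set of nonnegative triples with
\begin{equation} \label{eq: rows}
x_{n,k} + \sum_{j \leq k} y_{n,j} \leq 1 \quad \text{and} \quad \sum_{j \in \Natural} y_{n,j} \leq n (1 - \theta), \qquad \text{for all } n, k \in \Natural.
\end{equation}
It is convex and closed, and its elements are bounded by one. The choice $\theta = x_{n,k} = 1/2$, $y_{n,j} = 2^{-j-1}$ gives a strictly positive element. Let $g$ have $\theta = 1$, $x \equiv 1$ and $y \equiv 0$. Define $Z$ by
\[
\expec[(\theta, x, y) Z] = \theta + \sum_{\nin} \frac{2^{-n}}{n} \sum_{j \in \Natural} y_{n,j}.
\]
Then $Z \in \Cpol$ and $\expec[gZ] = 1$.

Suppose that $(f, Y)$ is a supporting pair with $f = (\theta, x, y) \geq \alpha g$ and $Y \geq \beta Z$, and let $(w, u, v)$ be the weights of $Y$. Since $y$ is strictly positive, $\theta < 1$. Fix $n$ with $n (1 - \theta) \geq 1$. In row $n$, the second constraint of \eqref{eq: rows} then follows from the first. For $m \in \Natural$, modify $f$ by adding $\alpha$ to $y_{n,m}$ and subtracting $\alpha$ from $x_{n,k}$ for all $k \geq m$. The result $f^m$ belongs to $\C$, so
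\[
0 \geq \expec[(f^m - f) Y] = \alpha \Big( v_{n,m} - \sum_{k \geq m} u_{n,k} \Big) \geq \alpha \Big( \frac{\beta 2^{-n}}{n} - \sum_{k \geq m} u_{n,k} \Big).
\]
But $\sum_k u_{n,k} \leq \expec[gY] \leq 1$, so the right-hand side is positive for large $m$, a contradiction.
\end{exa}

\section{Density of Num\'eraires in Norm} \label{sec: norm}

\subsection{The role of separability}

We now look for a single equivalent probability under which all maximal elements are limits in mean of num\'eraires.

\begin{thm} \label{thm: norm}
The following hold.
\begin{enumerate}
\item Assume \eqref{eq: A}, and suppose that $\Cmax$ is separable. Then there is $\qprob \sim \prob$ such that $\C$ is bounded in $\Lb^1(\qprob)$ and $\Cnum$ is dense in $\Cmax$ for the norm of $\Lb^1(\qprob)$.
\item Suppose that $\lz$ is not separable. Then there is a closed set $\C$ satisfying \eqref{eq: A} such that, for every $\qprob \sim \prob$, some $g \in \Cmax$ has $\inf_{f \in \Cnum} \expecq \bra{|f - g|} > 0$.
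\end{enumerate}
In particular, the conclusion of (1) holds for every $\C$ satisfying \eqref{eq: A} if and only if the probability space is separable.
\end{thm}

\subsection{Proof of Theorem \ref{thm: norm}}

\subsubsection{The separable case} \label{subsubsec: sep}

By (P2), $\C$ is bounded in $\Lb^1(\qprob_0)$ for some $\qprob_0 \sim \prob$. Up to null sets, all elements of $\Cmax$ are measurable for one countably generated $\sigma$-field. Hence some sequence $(g_j)_{j \in \Natural}$ in $\Cmax$ is dense in $\Cmax$ for the norm of $\Lb^1(\qprob_0)$. By Theorem \ref{thm: uniform} and Lemma \ref{lem: stable}, there are $f_{j,n} \in \Cnum$ with
\[
g_j \leq (1 + 1/n) f_{j,n} \quad \text{and} \quad \expec \bra{1 \wedge |f_{j,n} - g_j|} \leq 2^{-j-n}.
\]
Then $R \dfn \sum_{j,n} |f_{j,n} - g_j|$ is almost surely finite. Define $\qprob \sim \prob$ by taking $\ud \qprob / \ud \qprob_0$ proportional to $1/(1 + R)$. This density is bounded, so in $\Lb^1(\qprob)$ the set $\C$ is still bounded and $(g_j)$ is still dense in $\Cmax$. Since $\expecq[R] < \infty$, we have $\lim_n \expecq \bra{|f_{j,n} - g_j|} = 0$ for each $j$. This proves (1).

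\subsubsection{A building block}

The counterexamples use the set
\[
\Lambda \dfn \Big\{ (\theta, \lambda) \in [0,1] \times [0,1]^\Natural \ \Big| \ \lambda_n \leq \sqrt{1 - \theta} \text{ for all } \nin, \ \ \sum_{\nin} \lambda_n \leq 1 \Big\},
\]
which is convex, and compact in the product topology. Square-root constraints of this kind appear in \cite{Kar12} and, with infinitely many coordinates, in the $\ell^2$ counterexample of \cite{DDM24}. Let $\psi \in \lzp$, and let $\phi_0, \phi_1, \ldots$ be nonzero elements of $\lzp$ whose sum is almost surely finite. We call
\[
\K \dfn \Big\{ \psi + \theta \phi_0 + \sum_{\nin} \lambda_n \phi_n \ \Big| \ (\theta, \lambda) \in \Lambda \Big\}
\]
the associated \textsl{block}. As a continuous affine image of $\Lambda$, it is convex and compact.

\begin{lem} \label{lem: block}
Let $\C \subseteq \lzp$ contain a block $\K$, and let $(f, Y)$ be a supporting pair of $\C$. Suppose that $f = sk + (1 - s) h$, where $s \in (0,1]$, $h \in \C$, and $k \in \K$ has parameters $(\theta, \lambda)$. Then $\sum_n \lambda_n = 1$ and $\inf \set{\expec[\phi_n Y] \such \nin, \ \lambda_n > 0} > 0$.
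\end{lem}

\begin{proof}
For $n \geq 0$ put $p_n \dfn \expec[\phi_n Y]$; since $\psi + \phi_n \in \K$, we have $p_n \in (0,1]$. From $\expec[fY] = 1$ and $s > 0$ we get $\expec[kY] = 1$. Thus $(\theta, \lambda)$ maximises $p_0 \theta + \sum_n p_n \lambda_n$ over $\Lambda$. If $\theta = 1$, then $\lambda = 0$ and the value is $p_0$. But the point $(1 - \tau^2, (\tau, 0, 0, \ldots))$ has a larger value for small $\tau > 0$. Hence $\theta < 1$, and since $\lambda_n \to 0$ there is $m$ with $\lambda_m < \sqrt{1 - \theta}$.

If $\sum_n \lambda_n < 1$, a small increase of $\lambda_m$ would raise the value. If $\lambda_n > 0$ and $p_n < p_m$, so would a small transfer from $\lambda_n$ to $\lambda_m$. Both claims follow.
\end{proof}

\subsubsection{The nonseparable case}

Let $A$ and $\Gamma$ be as in (P6). It is enough to construct $\C$ on $A$, under $\prob[\, \cdot \,|\, A]$. Indeed, extending all its elements by the value one on $\Omega \setminus A$ preserves \eqref{eq: A}, closedness and maximality, and a num\'eraire of the extended set under $\qprob'$ restricts to a num\'eraire of the original set under $\qprob'[\, \cdot \,|\, A]$. We therefore take $A = \Omega$.

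Since $\Gamma$ and $\Gamma \times \Natural$ have the same cardinality, there are independent random variables $(\xi_i)_{i \in \Gamma}$ with $\prob[\xi_i = n] = 2^{-n-1}$ for $n = 0, 1, \ldots$. Let $\K_i$ be the block with
\begin{equation} \label{eq: block}
\psi = 0, \qquad \phi_0 = \indic_{\set{\xi_i = 0}}, \qquad \phi_n = 2^{n-1} \indic_{\set{\xi_i = n}} \text{ for } \nin.
\end{equation}
Here $\expec[\phi_0] = 1/2$ and $\expec[\phi_n] = 1/4$ for $\nin$. Define
\[
\C \dfn \cconv \Big( \bigcup_{j \in \Gamma} \K_j \Big), \qquad \Hc_i \dfn \cconv \Big( \bigcup_{j \neq i} \K_j \Big), \qquad g_i \dfn \indic_{\set{\xi_i = 0}} \in \K_i.
\]
By Fatou's lemma, all elements of $\C$ have expectation at most $3/4$. The parameters $\theta = 1/2$, $\lambda_n = 2^{-n}$ give a strictly positive element of $\K_i$. So $\C$ satisfies \eqref{eq: A}. For each $i$, Lemma \ref{lem: join} writes any $f \in \C$ as
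\begin{equation} \label{eq: split}
f = s k + (1 - s) h, \qquad s \in [0,1], \quad k \in \K_i, \quad h \in \Hc_i.
\end{equation}
Let $(\theta, \lambda)$ be the parameters of $k$, and note that $h$ is measurable with respect to $(\xi_j)_{j \neq i}$.

If $f \geq g_i$, independence gives $1 \leq \expec[f \,|\, \xi_i = 0] \leq s \theta + 3(1 - s)/4$. This forces $s = \theta = 1$, hence $\lambda = 0$ and $f = g_i$. Therefore $g_i \in \Cmax$ for every $i$.

Now let $\qprob \sim \prob$. The conditional expectation of $\ud \qprob / \ud \prob$ given $(\xi_j)_{j \in \Gamma}$ depends on only countably many of the $\xi_j$. Choose $i$ outside this countable set. Under $\qprob$, the variable $\xi_i$ keeps its law and remains independent of $(\xi_j)_{j \neq i}$. Let $f \in \Cnum$, decompose it as in \eqref{eq: split}, and put $m \dfn \expecq[(1 - s) h]$. If $m = \infty$, then $\expecq \bra{|f - g_i|} = \infty$. Otherwise, note that $s \sum_n \lambda_n = s$ by Lemma \ref{lem: block} (trivially so if $s = 0$). Hence
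\begin{align*}
\expecq \bra{|f - g_i|} &\geq \expecq \bra{(1 - f) \indic_{\set{\xi_i = 0}}} + \expecq \bra{f \indic_{\set{\xi_i > 0}}} \\
&= \frac{1 - s \theta - m}{2} + \frac{s}{4} + \frac{m}{2} \ \geq \ \frac{1}{2} - \frac{s}{4} \ \geq \ \frac{1}{4}.
\end{align*}
This proves (2). \qed

\subsection{Two limitations in the separable case}

The probability in Theorem \ref{thm: norm}(1) has to be chosen: boundedness of $\C$ in $\Lb^1(\qprob)$ is not enough. Nor can one require the approximating num\'eraires to be supported by strictly positive elements of the dual of $\Lb^1(\qprob)$. Both facts are visible in a single block.

\begin{exa} \label{exa: classical}
Let $\Omega = \set{0, 1, \ldots}$ with $\prob[\set{n}] = 2^{-n-1}$, and let $\C$ be the block \eqref{eq: block} with the identity in place of $\xi_i$. Then $\phi_0 \in \Cmax$. For any $\qprob \sim \prob$, Lemma \ref{lem: block} with $s = 1$ gives
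\[
\inf_{f \in \Cnum} \expecq \bra{|f - \phi_0|} \geq q \dfn \inf_{\nin} \expecq[\phi_n].
\]
For $\qprob = \prob$ we have $q = 1/4$, although $\C$ is bounded in $\Lb^1(\prob)$.

Now let $\qprob$ be arbitrary, and suppose that even one supporting pair $(f, Y)$ defines a continuous functional on $\Lb^1(\qprob)$, that is, $Y \leq M \, \ud \qprob / \ud \prob$ for a constant $M$. All parameters $\lambda_n$ of $f$ are positive, so Lemma \ref{lem: block} gives $\inf_n \expec[\phi_n Y] > 0$. Hence $q > 0$, and $\Cnum$ is not dense in $\Cmax$ for the norm of $\Lb^1(\qprob)$.
\end{exa}

The argument of \S~\ref{subsubsec: sep} shows that, for countably many maximal elements, one choice of $\qprob$ allows the bound of Theorem \ref{thm: uniform} and convergence in norm to hold together. This does not extend to all of $\Cmax$, even on a separable space. Theorems \ref{thm: uniform} and \ref{thm: norm}(1) therefore cannot be merged.

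\begin{exa} \label{exa: merge}
Let $\Delta \dfn \set{0,1}^\Natural$ carry its Borel $\sigma$-field and the fair coin-tossing measure $\nu$, and let $T$ be the set of nonempty finite binary words. Let $\Omega$ be the disjoint union of a point $*$, $T$ and $\Delta$. Let $\prob$ charge every point of $\set{*} \cup T$ and be a positive multiple of $\nu$ on $\Delta$. For $t \in \Delta$, write $t|n$ for the word formed by its first $n$ letters, and $\Delta_n(t)$ for the set of sequences that begin with $t|n$. Let $\K_t$ be the block with
\[
\psi = \indic_{\set{t|1, \, t|2, \, \ldots}}, \qquad \phi_0 = \indic_{\set{*}}, \qquad \phi_n = 2^n \indic_{\Delta_n(t)} \text{ for } \nin,
\]
and put $g_t \dfn \psi + \phi_0$. Let $\C \dfn \cconv \pare{\bigcup_{t \in \Delta} \K_t}$. Its elements have expectation at most one. If $(t_j)$ is dense in $\Delta$ and $k_j \in \K_{t_j}$ has $\theta = \lambda_1 = 1/2$, then $\sum_j 2^{-j} k_j \in \C \cap \lzpp$. So \eqref{eq: A} holds. We claim that, for $t \in \Delta$ and $s \in (0,1]$,
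\begin{equation} \label{eq: claim}
f \in \C \text{ and } f \geq s g_t \quad \Longrightarrow \quad f \in s \K_t + (1 - s) \C.
\end{equation}

Fix $\nin$. Let $\mathcal{A}_n$ and $\mathcal{B}_n$ be the closed convex hulls of the unions of $\K_\tau$ over $\tau \in \Delta_n(t)$ and over $\tau \notin \Delta_n(t)$. At the atom $t|n$, their elements equal $1$ and $0$, respectively. In the decomposition of $f$ given by Lemma \ref{lem: join}, the coefficient of $\mathcal{A}_n$ is therefore $f(t|n) \geq s$. Hence $f - s a_n \in (1 - s) \C$ for some $a_n \in \mathcal{A}_n$.

Let $E_n$ consist of $\Delta_n(t)$ and the words that properly extend $t|n$, so that $\prob[E_n] \to 0$. For $\tau \in \Delta_n(t)$, elements of $\K_\tau$ and $\K_t$ with the same parameters agree outside $E_n$. As $\K_t$ is convex and compact, $a_n$ also agrees outside $E_n$ with an element of $\K_t$. By compactness again, a subsequence of $(a_n)$ converges to some $k \in \K_t$. Since $(1 - s) \C$ is closed, it contains $f - sk$, and \eqref{eq: claim} follows.

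Taking $s = 1$ in \eqref{eq: claim} shows that $g_t \in \Cmax$, because $g_t$ is the only element of $\K_t$ with $\theta = 1$. Now let $\qprob \sim \prob$. By martingale convergence, the positive numbers $2^n \qprob[\Delta_n(t)]$ have a positive limit for $\nu$-almost every $t$. For such $t$, their infimum $q(t)$ is positive. If $f \in \Cnum$ and $g_t \leq (1 + \epsilon) f$, then \eqref{eq: claim} and Lemma \ref{lem: block} give
\[
\expecq \bra{|f - g_t|} \geq \expecq[f \indic_\Delta] \geq \frac{q(t)}{1 + \epsilon}.
\]
Thus no sequence of num\'eraires with $g_t \leq (1 + 1/n) f_n$ converges to $g_t$ in $\Lb^1(\qprob)$.
\end{exa}

\end{document}
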